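\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}
\title[Near freeness is not combinatorial in characteristic two]
{Near freeness of line arrangements:\\ a counterexample to combinatorial invariance in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terao's conjecture predicts that the intersection lattice of a line arrangement decides whether its logarithmic bundle splits. The same question arises for the nearly free arrangements of Dimca and Sticlaru. We answer it negatively in characteristic two, where we show that near freeness is not even invariant under deformations with constant lattice. We construct a family of arrangements of $35$ lines, parametrized by an open subset of the affine line, along which the lattice is constant. Its members are nearly free, except at the four roots of $t^4+t+1$, where the freeness defect jumps from $1$ to $2$. The construction is explicit and the proof uses no computer.
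\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field and let $C=\{f=0\}$ be an arrangement of $d$ distinct lines in $\PP^2=\PP^2(\KK)$, with $d$ invertible in $\KK$. The partial derivatives of $f$ generate the Jacobian ideal $\II_{\nabla f}$, and their relations form a rank two vector bundle $\TT_C$, the logarithmic bundle:
$$
0 \longrightarrow \TT_C \longrightarrow \OO_{\PP^2}^3 \longrightarrow \II_{\nabla f}(d-1) \longrightarrow 0.
$$
The two simplest shapes of this bundle were singled out by Saito \cite{S} and by Dimca and Sticlaru \cite{DS}.

\begin{Definition}\label{def}
Let $a\le b$. The arrangement $C$ is \emph{free} with exponents $(a,b)$ if $\TT_C\simeq\OO_{\PP^2}(-a)\oplus\OO_{\PP^2}(-b)$. It is \emph{nearly free} with exponents $(a,b)$ if there is a resolution
$$
0 \longrightarrow \OO_{\PP^2}(-b-1) \longrightarrow \OO_{\PP^2}(-a) \oplus \OO_{\PP^2}(-b)^2 \longrightarrow \TT_C \longrightarrow 0.
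$$
\end{Definition}

These cases correspond to the values $0$ and $1$ of the \emph{freeness defect} $\nu(C)=\max_k h^1(\TT_C(k))$. Marchesi and Vall\`es \cite[Theorem 2.1]{MV} showed that a nearly free bundle is characterized by a section of minimal degree vanishing at a single point, its \emph{jumping point}. They also found that the position of this point with respect to $C$ need not be determined by the intersection lattice.

Behind their work lies a more basic question: does the lattice determine whether an arrangement is free, or nearly free? For freeness, over a fixed field, this is Terao's conjecture \cite[Conjecture 4.138]{OT}. Dimca, Ibadula and M\u{a}cinic \cite{DIM} proved its nearly free analogue for at most $12$ complex lines. Both statements are contained in the generalized Terao conjecture, according to which $\nu(C)$ is combinatorial (see \cite{DP}).

Over $\CC$ this last conjecture holds up to $20$ lines \cite{G20}. Anghel, Anghel and Stan \cite{AAS} disproved it with a family of $21$ lines along which the defect jumps from $3$ to $4$. They also gave families of nearly free arrangements whose exponents change, but whose members all remain nearly free.

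In positive characteristic, Ziegler \cite{Z} observed that a Frobenius derivation can destroy freeness, so that one lattice may behave differently in different characteristics. Over a fixed field, Terao's conjecture holds up to $14$ lines \cite{BK}. Tsujie \cite{T} recently disproved it over $\FF_{121}$, using two reductions of an arrangement of $27$ lines defined over a cubic number ring. Neither of these reductions is nearly free. To our knowledge, no connected family with constant lattice was known, over any field, along which freeness or near freeness changes.

We give such a family. Suppose that $\KK$ has characteristic $2$, and call \emph{degree} of $t\in\KK$ its degree over $\FF_2$, possibly infinite. The set
$$
U=\{t\in\KK \;:\; \deg t\ge5 \ \text{ or }\ t^4+t+1=0\}
$$
is the complement of $18$ points in the affine line. Put
$$
s=x+y,\qquad W=\{0,x,y,s\},\qquad W^*=W\setminus\{0\},\qquad \Phi(Z)=\prod_{w\in W}(Z+w),
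$$
and let $C_t$ be defined by the vanishing of
\begin{equation}\label{family}
\begin{aligned}
&xys\prod_{\substack{e,e'\in W^*\\ e\ne e'}}(e+te')\cdot\big(t^2x+(t+1)y\big)\big((t^2+t)x+y\big)\\
&\cdot\Phi(z)\,\Phi(z+tx)\,\Phi\Big(z+\frac yt\Big)\,\Phi\Big(z+\frac x{t+1}\Big)\,\Phi\Big(z+\frac y{t+1}\Big)\\
&\cdot(z+ty)(z+y+ty)\Big(z+x+\frac s{t+1}\Big)\Big(z+s+\frac s{t+1}\Big).
\end{aligned}
\end{equation}

\begin{Theorem}\label{main}
For $t\in U$, the curve $C_t$ consists of $35$ distinct lines, and its intersection lattice does not depend on $t$. Moreover:
\begin{enumerate}
\item if $t^4+t+1\neq0$, then $C_t$ is nearly free with exponents $(17,18)$;
\item if $t^4+t+1=0$, then $C_t$ is neither free nor nearly free, and there is an exact sequence
$$
0\longrightarrow\OO_{\PP^2}(-16)\longrightarrow\TT_{C_t}\longrightarrow\II_{\{P_1,P_2\}}(-18)\longrightarrow0,
$$
where $P_1$ and $P_2$ are two distinct points outside $C_t$.
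\end{enumerate}
\end{Theorem}

Thus the nearly free analogue of Terao's conjecture is false in characteristic $2$, even for two members of an irreducible family with constant lattice. The jump from $1$ to $2$ is the lowest one that does not involve a free arrangement. We do not obtain a jump from $0$ to $1$, and we do not settle either conjecture over $\CC$.

In section \ref{sec-bundles} we give a criterion for near freeness which only requires counting points, and which is valid in any characteristic. In section \ref{sec-49} we describe an auxiliary arrangement of $49$ lines. In section \ref{sec-nf} we obtain $C_t$ from it by deleting sixteen lines and adding two, and we prove the first item of the theorem. Finally, in section \ref{sec-special} we study the roots of $t^4+t+1$. As in \cite{Z} and \cite{T}, the extra section comes from Frobenius. A count of rational points shows that the lattice does not change.

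\section{Logarithmic bundles in arbitrary characteristic}\label{sec-bundles}

In this section $\KK$ has any characteristic and $C$ has any number $d$ of lines. We define $\TT_C$ as $T_{\PP^2}(-\log C)(-1)$, where $T_{\PP^2}(-\log C)$ is the sheaf of vector fields tangent to all the lines of $C$. It is reflexive, hence locally free. When $d$ is invertible, the module of derivations tangent to $C$ is the direct sum of the multiples of the Euler derivation and of the derivations killing $f$. We then recover the bundle of the introduction. This applies to $d=35$ in characteristic $2$.

We denote by $m_p$ the number of lines of $C$ through $p$, and we set
$$
\beta(C)=\sum_{p\in C}(m_p-1).
$$
If a line $L$ not belonging to $C$ meets $C$ in $n$ distinct points, then
\begin{equation}\label{beta-add}
\beta(C\cup L)=\beta(C)+n.
\end{equation}
The following sequences are standard (see \cite{FV}). We recall their proof, to make clear that the characteristic plays no role.

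\begin{Lemma}\label{sequences}
With $L$ and $n$ as above, there are exact sequences
\begin{gather}
0\longrightarrow\TT_C(-1)\longrightarrow\TT_{C\cup L}\longrightarrow\OO_L(1-n)\longrightarrow0,\label{seq1}\\
0\longrightarrow\TT_{C\cup L}\longrightarrow\TT_C\longrightarrow\OO_L(n-d)\longrightarrow0,\label{seq2}
\end{gather}
whose first maps are, respectively, the multiplication by an equation $\ell$ of $L$ and the inclusion. Moreover
\begin{equation}\label{chern}
c_1(\TT_C)=1-d,\qquad c_2(\TT_C)=\beta(C)-d+1.
\end{equation}
\end{Lemma}

\begin{proof}
A vector field tangent to $C\cup L$ restricts to a vector field on $L$ vanishing at the $n$ points of $L\cap C$, that is, to a section of $\OO_L(2-n)$. This map of sheaves is surjective. Indeed, this is clear away from these points, and the local Euler field centred at one of them restricts to a generator there. The kernel consists of the fields $\ell v$ with $v$ tangent to $C$. This gives \eqref{seq1}.

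The sheaf $\OO_L(1-n)$ has Chern classes $c_1=1$ and $c_2=n$. By \eqref{seq1}, adding $L$ therefore decreases $c_1$ by $1$ and increases $c_2$ by $n-1$. The empty arrangement has bundle $T_{\PP^2}(-1)$, with $c_1=c_2=1$, so \eqref{chern} follows by induction from \eqref{beta-add}.

Finally, multiplication by $\ell$ identifies $(\TT_C/\TT_{C\cup L})(-1)$ with the kernel of $\TT_{C\cup L}|_L\to\OO_L(1-n)$. This kernel is a line bundle of degree $n-d-1$, which gives \eqref{seq2}.
\end{proof}

\subsection{A test on one line}
In \cite[Section 2.1]{MV}, near freeness is detected from the Chern classes and the splitting type on one line. We use a variant in which the splitting type is replaced by a number of intersection points. The test line does not belong to the arrangement, so this number need not be determined by the lattice.

\begin{Proposition}\label{criterion}
Let $C$ be an arrangement of $2a+1$ lines with $\beta(C)=(a+1)^2$. Assume that some line $L$, not belonging to $C$, meets $C$ in exactly $a+1$ points. Then $C$ is nearly free with exponents $(a,a+1)$.
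\end{Proposition}

\begin{proof}
After twisting by $a-1$, the last terms of \eqref{seq1} and \eqref{seq2} both become $\OO_L(-1)$. Hence every section of $\TT_C(a-1)$ is divisible by $\ell$. This forces $H^0(\TT_C(a-1))=0$. Otherwise we could take a nonzero section of minimal degree, which is not divisible by $\ell$, and multiply it by a power of another linear form.

By \eqref{chern}, the bundle $E=\TT_C(a)$ has $c_1=0$ and $c_2=1$, so $\chi(E)=1$. Serre duality gives $h^2(E)=h^0(E(-3))=0$, and thus $E$ has a nonzero section. As $H^0(E(-1))=0$, its zero scheme is finite, of length $c_2(E)=1$. We obtain a point $P$ and an exact sequence
$$
0\longrightarrow\OO_{\PP^2}(-a)\longrightarrow\TT_C\longrightarrow\II_P(-a)\longrightarrow0.
$$
We conclude as in \cite[Theorem 2.1]{MV}. Line bundles on $\PP^2$ have no $H^1$, so the two linear generators of $\II_P$ lift to $\TT_C$. Their Koszul relation yields the resolution of Definition \ref{def} with $b=a+1$.
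\end{proof}

\subsection{Specialization}
Two elementary facts will allow us to compare lattices without listing their elements.

\begin{Lemma}\label{specialization}
Let $\ell_1,\dots,\ell_d$ be linear forms whose coefficients are polynomials in an indeterminate $T$, and let $D_T$ be the arrangement they define. Suppose that at $T=t$ they define an arrangement $D_t$ of $d$ distinct lines. If $\beta(D_t)=\beta(D_T)$, then the two arrangements have the same concurrent triples, hence the same lattice.
\end{Lemma}

\begin{proof}
By \eqref{beta-add} we have $\beta=\sum n_i$, where $n_i$ is the number of points cut on the $i$-th line by the previous ones. Concurrent lines remain concurrent under specialization, so no $n_i$ can increase. Suppose that three lines are concurrent in $D_t$ but not in $D_T$, and number them first. Then $n_3$ drops from $2$ to $1$, and $\beta(D_t)<\beta(D_T)$.
\end{proof}

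\begin{Lemma}\label{count}
If the $d$ lines of $C$ are defined over $\FF_q$, the number of points of $\PP^2(\FF_q)$ outside $C$ is
$$
q^2+q+1-d(q+1)+\beta(C).
$$
\end{Lemma}

\begin{proof}
The sum of the $m_p$ over the rational points of $C$ is $d(q+1)$, and all the multiple points are rational.
\end{proof}

\section{An arrangement of forty-nine lines}\label{sec-49}

From now on $\KK$ has characteristic $2$, and $t\in\KK$ has degree at least $4$. So $t$ is not a root of any nonzero polynomial of degree at most $3$ in $\FF_2[T]$.

Let $A_t$ be the arrangement of all the lines $\lambda+t\mu=0$, where $\lambda$ and $\mu$ are linear forms over $\FF_2$, not both zero. It consists of the $7$ lines of the Fano plane and of $42$ other lines. Its dual is one of the linear sets of minimum size studied by Jena and Van de Voorde \cite{JV}.

We call a line \emph{vertical} if it passes through $O=(0:0:1)$. The arrangement $A_t$ has nine vertical lines, namely $e+te'=0$ with $(e,e')\in W^2\setminus\{(0,0)\}$. We denote their union by $V$. To name the other forty lines, put
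$$
u_1=t,\qquad u_2=\frac1t,\qquad u_3=\frac1{t+1},
$$
and for $e,w\in W$ let
$$
L_i(e,w)=\{z=w+u_ie\}.
$$
The sixteen lines with a given index $i$ form the \emph{$i$-th block}. The three blocks share the four lines $z=w$, which correspond to $e=0$, and are otherwise disjoint. Subtracting equations, we see that
\begin{equation}\label{block}
\text{two distinct lines of the same block meet on } V.
\end{equation}

For $\mathbf e=(e_1,e_2,e_3)\in W^3$ and $w\in W$, consider the three lines
\begin{equation}\label{triple}
L_1(e_1,\,w+e_2+e_3),\qquad L_2(e_2,\,w+e_1),\qquad L_3(e_3,\,w),
\end{equation}
and the linear form
$$
h(\mathbf e)=(t^2+t)e_1+(t+1)e_2+te_3.
$$
We say that $\mathbf e$ is \emph{admissible} if its entries are nonzero and not all equal. There are $24$ admissible triples.

\begin{Proposition}\label{structure}
\begin{enumerate}
\item For admissible $\mathbf e$, the equation $h(\mathbf e)=0$ defines a vertical line $H(\mathbf e)$ not contained in $V$. If $\deg t\ge5$, these $24$ lines are distinct.
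\item For admissible $\mathbf e$, the lines \eqref{triple} meet at a point $p(\mathbf e,w)\in H(\mathbf e)$, and no other line of $A_t$ passes through it.
\item The $96$ points $p(\mathbf e,w)$ are all the multiple points of $A_t$ outside $V$. Each line $L_i(e,w)$ with $e\ne0$ contains exactly $8$ of them.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Regard $h(\mathbf e)$ as a pair of polynomials in $\FF_2[T]$. Its coefficient of $T^2$ is $e_1$, and its values at $0$ and $1$ are $e_2$ and $e_3$. If all the $e_i$ are nonzero, the only possible common factor of the two polynomials is therefore $T^2+T+1$. This factor occurs exactly when $e_1=e_2=e_3$.

So the admissible triples give $24$ different coprime pairs of degree $2$. Over $\FF_2(T)$ they are proportional neither to each other, nor to a pair of degree at most $1$. The corresponding determinants are nonzero polynomials, of degree at most $4$ in the first case and at most $3$ in the second. This proves (1).

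(2) For any $\mathbf e\in W^3$, the lines \eqref{triple} have equations
\begin{align*}
\ell_1&=z+w+e_2+e_3+te_1,\\
\ell_2&=t(z+w+e_1)+e_2,\\
\ell_3&=(t+1)(z+w)+e_3,
\end{align*}
which satisfy
\begin{equation}\label{relations}
\ell_1+\ell_2=\ell_3,\qquad t\ell_1+\ell_2=h(\mathbf e).
\end{equation}
For admissible $\mathbf e$ they thus meet at a point of $H(\mathbf e)$. This point is not $O$, so it is outside $V$. A fourth line through it would share a block with one of the three, contradicting \eqref{block}. In particular, different pairs $(\mathbf e,w)$ give different points.

(3) Take two lines of $A_t$ meeting outside $V$. By \eqref{block} they are of the form $L_i(e_i,w_i)$ and $L_j(e_j,w_j)$, with $i\ne j$ and $e_i,e_j\neq0$. They occur in \eqref{triple} for a unique choice of the third entry of $\mathbf e\in W^3$ and of $w$. By \eqref{relations}, $h(\mathbf e)$ vanishes at their intersection. If $\mathbf e$ is not admissible, then $h(\mathbf e)$ is one of
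\begin{gather*}
(t+1)e_2+te_3,\qquad t\big((t+1)e_1+e_3\big),\\
(t+1)(te_1+e_2),\qquad (t^2+t+1)e_1,
\end{gather*}
and each of these forms defines a line of $V$. So $\mathbf e$ is admissible.

Finally, a given nonzero $i$-th entry occurs in $8$ admissible triples. For each of them, exactly one $w$ makes \eqref{triple} contain the prescribed line.
\end{proof}

\begin{Remark}
We get $\beta(A_t)=8+9\cdot40+2\cdot96=560$, hence $c_2(\TT_{A_t})=16\cdot32$. Each line $L_i(e,w)$ with $e\neq0$ carries $9+8=17$ multiple points. By Abe's criterion \cite[Theorem 1.1]{A}, the arrangement $A_t$ is free with exponents $(16,32)$. We will not need this fact.
\end{Remark}

\section{Nearly free arrangements by deletion and addition}\label{sec-nf}

\subsection{Deletion}
Let $B_t\subset A_t$ consist of the nine lines of $V$, the four lines $z=w$, and the following twenty lines:
\begin{equation}\label{twenty}
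\begin{gathered}
L_1(x,w),\quad L_2(y,w),\quad L_3(x,w),\quad L_3(y,w)\qquad(w\in W),\\
L_1(y,0),\quad L_1(y,y),\quad L_3(s,x),\quad L_3(s,s).
\end{gathered}
\end{equation}
This is an arrangement of $33$ lines, $24$ of which are not vertical.

\begin{Proposition}\label{deletion}
Exactly two of the $96$ points $p(\mathbf e,w)$ lie outside $B_t$, namely
$$
P_1=p\big((s,x,s),0\big),\qquad P_2=p\big((s,x,s),y\big).
$$
Moreover $\beta(B_t)=290$.
\end{Proposition}

\begin{proof}
Suppose that none of the lines \eqref{triple} appears in \eqref{twenty}. The first row of \eqref{twenty} forces $e_1\in\{y,s\}$, $e_2\in\{x,s\}$ and $e_3=s$. The last two lines of the second row then force $w\in\{0,y\}$. Since $e_2+e_3\in\{0,y\}$, we also have $w+e_2+e_3\in\{0,y\}$, and the first two lines of that row exclude $e_1=y$. Thus $e_1=s$, and admissibility gives $e_2=x$. Conversely, the two resulting triples of lines do avoid \eqref{twenty}.

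In $\beta(B_t)$, the point $O$ contributes $8$. The other points of each line of $V$ contribute $24$ in total, one for each non vertical line. Outside $V$, the twenty lines \eqref{twenty} have $20\cdot8=160$ incidences with $94$ of the points $p(\mathbf e,w)$. Therefore
$$
\beta(B_t)=8+9\cdot24+(160-94)=290.\qedhere
$$
\end{proof}

\subsection{Addition}
We now add the two vertical lines
\begin{align*}
H_1=H(x,y,x)&=\{t^2x+(t+1)y=0\},\\
H_2=H(x,y,y)&=\{(t^2+t)x+y=0\}.
\end{align*}
They do not belong to $A_t$, and they are distinct because their determinant is $t^3+t^2+t$. The arrangement $B_t\cup H_1\cup H_2$ is precisely the curve $C_t$ of \eqref{family}. It has $35$ distinct lines whenever $\deg t\ge4$.

\begin{Proposition}\label{general}
If $\deg t\ge5$, then $\beta(C_t)=324$ and $C_t$ is nearly free with exponents $(17,18)$.
\end{Proposition}

\begin{proof}
The lines $H(\mathbf e)$ are distinct, by Proposition \ref{structure}. So the only multiple points of $B_t$ on $H_1$, apart from $O$, are the four points $p((x,y,x),w)$. Each of them lies on three lines of the first row of \eqref{twenty}. Hence $H_1$ meets $B_t$ in $1+24-4\cdot2=17$ points. In the same way, $H_2$ meets $B_t\cup H_1$ in $17$ points. By \eqref{beta-add},
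$$
\beta(C_t)=290+17+17=324=18^2.
$$

We take as test line $L=L_3(s,0)$, which is one of the deleted lines. It meets the eleven vertical lines of $C_t$ in $11$ points. Any other point of $L\cap C_t$ is one of the eight points $p((e_1,e_2,s),0)$. None of these is on $V$, $H_1$ or $H_2$. By Proposition \ref{deletion}, all of them except $P_1$ belong to $B_t$. Thus $L$ meets $C_t$ in $11+7=18$ points, and Proposition \ref{criterion} applies with $a=17$.
\end{proof}

\section{Behaviour at the special parameters}\label{sec-special}

Let $\tau$ be a root of $T^4+T+1$. It has degree $4$, so Propositions \ref{structure} and \ref{deletion} apply, and all the lines of $C_\tau$ are defined over $\FF_{16}$.

\begin{Proposition}\label{lattice}
The points of $\PP^2(\FF_{16})$ outside $C_\tau$ are exactly $P_1$ and $P_2$. We have $\beta(C_\tau)=324$, and the lattice of $C_t$ is the same for all $t\in U$.
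\end{Proposition}

\begin{proof}
By Lemma \ref{count} and Proposition \ref{deletion}, the arrangement $B_\tau$ misses
$$
273-33\cdot17+290=2
$$
rational points. These must be $P_1$ and $P_2$, which are rational and lie outside $B_\tau$. Both are different from $O$ and lie on the vertical line
$$
H_0=H(s,x,s)=\{(t^2+t+1)x+t^2y=0\}.
$$
The determinants of $H_0$ with $H_1$ and with $H_2$ are
\begin{equation}\label{quartics}
t^4+t^3+1\qquad\text{and}\qquad t^4+t^3+t^2+t+1.
\end{equation}
These are the two irreducible quartics over $\FF_2$ other than the minimal polynomial of $\tau$, so neither vanishes at $\tau$. Hence $P_1$ and $P_2$ are outside $H_1\cup H_2$, which proves the first claim.

Applying Lemma \ref{count} to $C_\tau$, we find
$$
\beta(C_\tau)=2-273+35\cdot17=324.
$$
By Proposition \ref{general}, the same value is taken at every other $t\in U$, and also when $t$ is an indeterminate. After clearing the denominators in \eqref{family}, Lemma \ref{specialization} shows that all these arrangements have the same lattice.
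\end{proof}

The lattice is unchanged at $\tau$, but the bundle is not. For earlier uses of the Frobenius derivation, see \cite{Z}, \cite{Y} and \cite{T}.

\begin{Proposition}\label{special}
There is an exact sequence
\begin{equation}\label{frobenius}
0\longrightarrow\OO_{\PP^2}(-16)\longrightarrow\TT_{C_\tau}\longrightarrow\II_{\{P_1,P_2\}}(-18)\longrightarrow0.
\end{equation}
The arrangement $C_\tau$ is neither free nor nearly free, and $\nu(C_\tau)=2$.
\end{Proposition}

\begin{proof}
The derivation $x^{16}\partial_x+y^{16}\partial_y+z^{16}\partial_z$ sends each linear form $\ell$ defined over $\FF_{16}$ to $\ell^{16}$. It is therefore tangent to $C_\tau$, and it gives a section $\sigma$ of $\TT_{C_\tau}(16)$. The image of $\sigma$ in $T_{\PP^2}(15)$ vanishes exactly on $\PP^2(\FF_{16})$. So the zero scheme of $\sigma$ is finite. It contains $P_1$ and $P_2$, because the two bundles coincide outside $C_\tau$. By \eqref{chern} we have $c_1(\TT_{C_\tau})=-34$ and $c_2(\TT_{C_\tau})=290$, so its length is
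$$
c_2(\TT_{C_\tau}(16))=290-34\cdot16+16^2=2.
$$
This proves \eqref{frobenius}.

The sequence shows that $16$ is the least $a$ with $H^0(\TT_{C_\tau}(a))\ne0$. At this least twist, the second Chern class is $0$ for a free bundle and $1$ for a nearly free one, whereas here it is $2$. Finally, $H^1(\TT_{C_\tau}(k))$ embeds in $H^1(\II_{\{P_1,P_2\}}(k-18))$, which has dimension at most $2$. For $k=16$ both spaces have dimension $2$.
\end{proof}

Propositions \ref{general}, \ref{lattice} and \ref{special} together prove Theorem \ref{main}.

\begin{Corollary}
Near freeness of line arrangements is not determined by the intersection lattice over any field that properly contains $\FF_{16}$, for instance over $\FF_{256}$.
\end{Corollary}

\begin{proof}
Such a field contains $\tau$ and an element $t$ of degree at least $5$. The lines of $C_\tau$ and $C_t$ are defined over it, and minimal free resolutions are preserved by extension of scalars.
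\end{proof}

\begin{Remark}
The change is visible on the jumping lines. For $\deg t\ge5$ the bundle is semistable. Its splitting type is $(-17,-17)$ on the lines avoiding the jumping point, and $(-16,-18)$ on the lines through it. By \eqref{frobenius}, the bundle $\TT_{C_\tau}$ is unstable. Its splitting type is $(-16+k,-18-k)$ on a line containing $k$ of the points $P_1,P_2$. So the jumping lines form one pencil in the first case and two pencils in the second.
\end{Remark}

\begin{Remark}
We can also see what happens to the test line $L=L_3(s,0)$. We have
$$
h(y,x,s)=x+t^2y,\qquad h(y,s,s)=x+(t^2+t+1)y.
$$
The determinant of the first form with $H_1$, and that of the second with $H_2$, are both equal to $t^4+t+1$. At $t=\tau$, two pairs of points of $L\cap C_t$ therefore merge, and their number drops from $18$ to $16$. Each of these two incidences involves $L$ and only two lines of $C_t$, so the lattice does not record it. The complex families of \cite{AAS} likewise come from deleting the lines that carry the new incidences.
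\end{Remark}

\end{document}
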